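\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\renewcommand{\SS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\renewcommand{\th}{\theta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Bl}{\operatorname{Bl}}
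\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\numberwithin{equation}{section}

\title{Algebraic models for pointed supercurves of genus $1$ with an odd spin structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify families of supercurves of genus $1$ with an odd spin structure and any positive number $n$ of Neveu-Schwarz punctures, over any base on which $2$ is invertible, allowing Gorenstein singularities. This gives an explicit description of the moduli stack of stable such supercurves, and of its universal curve, for every $n$. It also gives a second modular compactification, which is split for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Stable supercurves of genus $g$ with $n$ Neveu-Schwarz (NS) punctures form a smooth proper Deligne-Mumford superstack over $\C$ (see \cite{Deligne}, \cite{FKP}, \cite{MZ}). We are concerned with its component $\ov{\SS}^{odd}_{1,n}$, on which the genus is $1$ and the spin structure is odd.

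Algebraic equations for smooth complex supercurves of this kind go back to \cite{FR} and \cite{Levin} (see also \cite{Rabin}). The work closest to ours is that of Polishchuk \cite{P}, who treats $n=1$ in the complex analytic category. He shows that the standard family over the product of the upper half-plane with $\C^{0|1}$ is a blow-up of a cubic in $\P^{2|1}$. He then extends it to a stable family over the $q$-disk, and proves that the resulting map to $\ov{\SS}^{odd}_{1,1}$ is an isomorphism on tangent spaces \cite[Theorems 2.4, 2.6]{P}. In this paper we describe the stack $\ov{\SS}^{odd}_{1,n}$ itself, together with its universal curve, for all $n\ge1$ and over $\Z[1/2]$.

We start with supercurves that have no rational tails. Let $C$ be an ordinary family of Gorenstein curves of genus $1$ over a superscheme $S$, with a smooth section $q$ and a generator $\Om$ of the dualizing sheaf, and let $\varphi$ be an odd function on $S$. We modify the split supercurve $C\times\A^{0|1}$ at $q$, so that its odd coordinate acquires the simple pole $\varphi/z$. We prove that every one-pointed odd supercurve without rational tails arises in this way, from data that are unique up to the rescaling $(\Om,\varphi)\mapsto(a^2\Om,a^3\varphi)$ (see Theorem \ref{class-thm}). For $n=1$ we get a Weierstrass normal form over $\Z[1/2]$, and an isomorphism
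$$\ov{\SS}^{odd}_{1,1}\simeq \P(8,12\,|-3)$$
with a weighted projective superstack over $\Z[1/6]$ (see Corollary \ref{W-cor}). The family of \cite{P} is a pull-back of this normal form.

For general $n$, the same theorem shows that odd supercurves over Smyth's $(n-1)$-stable curves form a proper modular compactification of $\SS^{odd}_{1,n}$ which is canonically split (see Corollary \ref{split-cor}). By contrast, the stacks of stable unpunctured supercurves of genus $\ge2$ are not projected, apart from the odd component in genus $2$ \cite{CN}.

Next, we show that a rational tail of a supercurve always comes from a weighted blow-up. This yields a tower
$$\SS_n^{(1)}\to \SS_n^{(2)}\to\dots\to\SS_n^{(n)}$$
of weighted blow-ups along superdiagonals. Here $\SS_n^{(1)}$ classifies all odd supercurves over log canonically polarized $n$-pointed Gorenstein curves of genus $1$, and $\SS_n^{(n)}$ is open in a fiber power of the family constructed above (see Theorem \ref{tower-thm}). The nodal locus in $\SS_n^{(1)}$ is $\ov{\SS}^{odd}_{1,n}$. In particular, this stack is smooth and proper over $\Z[1/2]$. The proof uses neither uniformization nor the existence theorem for the moduli stack.

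Finally, we show that the Gauss-Manin connection of any smooth odd family of genus $1$ is pulled back from the classical one, and we compute the superperiods (see Theorem \ref{GM-thm}). For the standard family these were computed in \cite[Sec.\ 3.3]{P}.

Several ideas are borrowed. The modification at $q$ is an odd Schiffer variation, known in physics as a delta-function gravitino and used there to produce local coordinates on supermoduli (see \cite[Sec.\ 3.6]{Witten}, \cite{WY}, \cite{Bett}). The odd function with one simple pole appears in \cite{Rabin} and \cite{P}. The local model of an NS node is Deligne's \cite{Deligne}. The tower is modeled on the constructions of Fulton-MacPherson \cite{FM} and Hassett \cite{Hassett}. A different approach to compactification over $\Z[1/2]$, by log twisted supercurves, is developed in \cite{Wak}. We do not treat even spin structures or Ramond punctures. In characteristic $2$ the classification is false (see Remark \ref{char2-rem}).

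\bigskip

\noindent
{\it Conventions}.
Base superschemes are Noetherian over $\Z[1/2]$, and stacks are taken in the \'etale topology. In local arguments $S=\Spec R$ with $R=R_0\oplus R_1$. An ordinary stack $\MM$ is regarded as a superstack by setting $\MM(R)=\MM(R_0)$. Signs are as in \cite{P}. Thus, in superconformal coordinates, $\de f=[dz|d\th]\cdot Df$ with $D=\pa_\th+\th\pa_z$.

\section{Supercurves of genus $1$ without rational tails}

\subsection{Supercurves and duality}

Following \cite[Sec.\ 2.2]{FKP}, by a {\it supercurve} we mean a flat, relatively Cohen-Macaulay morphism $\pi:X\to S$ of finite type, smooth of dimension $1|1$ on a fiberwise dense open set, with an $\OO_S$-linear derivation $\de:\OO_X\to\om_{X/S}$ to the dualizing sheaf. On the smooth locus, $\de$ must come from a superconformal structure. On each geometric fiber, where $\OO_{X_s}=\OO_{C_s}\oplus L$, it must induce an isomorphism $L\to\sHom(L,\om_{C_s})$.

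An NS puncture is a section $p$ of the smooth locus. It determines a relative Cartier divisor $P$, whose ideal consists of the functions $f$ with $f|_p=0$ and $\de f|_p=0$. A {\it framing} is a trivialization of $p^*\om_{X/S}$.

We use Grothendieck duality for superschemes (see \cite{BHP}, \cite[Sec.\ 2]{FKP}) in the following standard form.
\begin{itemize}
\item[(D1)] The sheaf $\om_{X/S}$ is flat over $S$, commutes with base change, and is the Berezinian on the smooth locus. Its sections are determined by their restrictions to a fiberwise dense open set. Hence $\de$ is determined by the superconformal structure.
\item[(D2)] For a proper morphism $c:X'\to X$ of curves over $S$ one has $Rc_*\om_{X'/S}=R\sHom(Rc_*\OO_{X'},\om_{X/S})$, compatibly with traces.
\item[(D3)] For $X$ proper, the restriction of the trace $H^1(X,\om_{X/S})\to R$ to $H^1_P(X,\om_{X/S})$ is the residue, $\Res_p\,[dz|d\th](\alpha(z)+\th a(z))=\res(a\,dz)$. In particular, a section of $\om_{X/S}$ on $X-P$ has zero residue at $p$.
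\end{itemize}

A connected reduced Gorenstein projective curve of arithmetic genus $1$ consists of a {\it core} $Z$, with $\om_Z\simeq\OO_Z$, and nodal trees of projective lines, each attached to $Z$ at one node \cite[Sec.\ 3.1]{Smyth}. It is {\it minimal} if it equals its core. A {\it leaf} is a component $\P^1$ that meets the rest of the curve in a single node. The dualizing sheaf has degree $-1$ on a leaf, so a spin structure $L$ is not locally free at that node. By induction, $L$ is the direct sum of a sheaf $L_Z$ on the core and of the sheaves $\OO(-1)$ on the other components.

We call a proper supercurve {\it odd} if its geometric fibers lie over such curves and have $L_Z\simeq\OO_Z$. For nodal curves this is the usual condition that $h^0(L)$ be odd. Indeed, on a nodal core either $L_Z$ is a line bundle of multidegree $0$, or it is locally free at no node and has no sections.

An {\it even curve} over $S$ is a flat family of finite type whose geometric fibers are ordinary reduced curves.

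\begin{lemma}\label{even-lem}
An even curve $Y$ over $S$ is the base change of the ordinary flat family $(|Y|,\OO_Y^+)$ over $\Spec R_0$. The differential on the smooth locus extends to a derivation $d:\OO_Y\to\om_{Y/S}$.
\end{lemma}

\begin{proof}
Let $B$ be an affine coordinate ring of $Y$, and set $J=R_1R$, $J_0=R_1^2$. By Nakayama's lemma $B/JB$ is even, so $B_1=R_1B_0$. Flatness gives $\operatorname{gr}_JB=\operatorname{gr}_JR\otimes B/JB$, and the terms of even degree give $\operatorname{gr}_{J_0}B_0=\operatorname{gr}_{J_0}R_0\otimes B/JB$. So $B_0$ is flat over $R_0$ by the local criterion. The map $B_0\otimes_{R_0}R\to B$ of flat modules is an isomorphism modulo the nilpotent ideal $J$, hence an isomorphism.

The second statement is classical. \'Etale locally, $Y$ is finite, free and fiberwise generically \'etale over a smooth curve. Under duality, $df$ is then the functional $h\mapsto\operatorname{tr}(m_h\,dm_f)$, where $m_f$ is the matrix of multiplication by $f$. This functional is regular.
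\end{proof}

\subsection{Odd coordinates}

Let $Y$ be an even curve with a free generator $\Om$ of $\om_{Y/S}$, and define the derivation $v$ of $\OO_Y$ by $df=\Om\cdot v(f)$. Then $Y\times\A^{0|1}$ is a supercurve, with
\begin{equation}\label{split-eq}
D=\pa_\th+\th v,\qquad \de f=\Om[d\th]\cdot Df.
\end{equation}
We call an odd function $\th$ on a supercurve an {\it odd coordinate} if $\de\th$ freely generates the dualizing sheaf.

\begin{lemma}\label{coord-lem}
A supercurve $V$ with an odd coordinate $\th$ is canonically of the form \eqref{split-eq}.
\end{lemma}

\begin{proof}
Define an odd derivation $D$ by $\de f=\de\th\cdot Df$, and set $v=D^2$ and $\pa_\th=D-\th v$. Since $D\th=1$, we have $v\th=0$, $\pa_\th\th=1$ and $\pa_\th^2=0$, and $v$ commutes with $\pa_\th$. Therefore $\OO_V=\OO_Y\oplus\th\OO_Y$, where $\OO_Y=\ker\pa_\th\simeq\OO_V/(\th)$, and $v$ preserves $\OO_Y$. On each fiber $\th$ generates $L$, so $Y$ is an even curve.

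By (D2) for the projection $V\to Y$, we can write $\de\th=(\Om+\th\Om_1)[d\th]$ with $\Om,\Om_1\in\om_{Y/S}$, and $\Om$ is a free generator. On the smooth locus, if $z$ is a coordinate on $Y$, then $\de\th=v(z)^{-1}[dz|d\th]$ (see \cite[Sec.\ 2.2]{FKP}). Hence $\Om_1=0$ and $df=\Om\cdot v(f)$.
\end{proof}

In this situation set $Q_\th=\pa_\th-\th v$. It anticommutes with $D$. So for an odd constant $\varphi$ and an even $h\in\OO_Y$ we have $[\varphi hQ_\th,D]=\varphi\th v(h)D$. Since $\varphi^2=0$, it follows that
\begin{equation}\label{aut-eq}
1+\varphi hQ_\th \ \text{ is a superconformal automorphism, with inverse }\ 1-\varphi hQ_\th .
\end{equation}

A local parameter $z$ at a smooth section $q$ of $Y$ is {\it normalized} if $v(z)\equiv1 \bmod z^2$. As $2$ is invertible, such a parameter exists locally on $S$ and is unique modulo $z^3$. We call $(z,\th)$ {\it adapted coordinates} at an NS puncture $p$ if $\th$ is an odd coordinate near $p$ with $\th|_p=0$, and $z\in\ker\pa_\th$ is a normalized parameter at the image of $p$. Then $P$ is given by $z=0$. Replacing $\th$ by $\th\sqrt{v(z)}$, we get superconformal coordinates on an \'etale neighborhood of $P$.

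\subsection{The standard family}\label{stand-sec}

Let $\EE$ be the ordinary algebraic stack of triples $(C,q,\Om)$, where $C$ is a family of minimal curves, $q$ is a section of the smooth locus, and $\Om$ is a generator of $\om_{C/S}$. By Lemma \ref{even-lem}, its points over a superscheme $S$ are the same triples with $C$ an even curve over $S$.

Take such a triple and an odd function $\varphi$ on $S$. Consider the supercurve $C\times\A^{0|1}$, with odd coordinate $\psi$. Choose a normalized parameter $z$ at $q$, and set
$$\sigma=1-\varphi z^{-1}Q_\psi .$$
This is an automorphism over a punctured neighborhood of $q$. We define $X=X(C,q,\Om,\varphi)$ to be the space $|C|$ with the sheaf
$$\OO_X=\OO_C[\psi]\ \text{ away from } q,\qquad \OO_X=\sigma(\OO_C[\psi])\subset\OO_C[z^{-1}][\psi]\ \text{ near } q.$$
By \eqref{aut-eq}, $X$ is a supercurve. It is proper, minimal and odd, since its fibers are those of $C\times\A^{0|1}$. The ideal $\sigma(z,\psi)$ defines an NS puncture $p$, and $\de(\sigma\psi)|_p$ is a framing.

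Changing $z$ multiplies $\sigma$ by $1+\varphi hQ_\psi$ with $h\in z\OO_C$. This automorphism preserves $\OO_C[\psi]$, the ideal $(z,\psi)$ and the framing. So the construction does not depend on $z$, and is global on $S$.

The pair $(\sigma z,\sigma\psi)$ consists of adapted coordinates on $X$, and $\psi=\sigma\psi+\varphi/\sigma z$. We now show that a function of this form exists on every minimal odd supercurve.

\subsection{Classification}

\begin{prop}\label{psi-prop}
Let $(X,p)$ be a framed minimal odd supercurve over $S$. There is a unique pair of odd elements $\psi\in H^0(X,\OO(P))$, $\varphi\in\OO(S)$, such that locally on $S$ we have
\begin{equation}\label{psi-eq}
\psi=\th+\frac{\varphi}{z}
\end{equation}
for some adapted coordinates $(z,\th)$ in which $\de\th|_p$ is the framing. The function $\psi$ is an odd coordinate on $X-P$. If $(z',\th')$ is another such pair of coordinates, then $\th'\equiv\th \bmod\varphi$ and $\varphi/z'=\varphi/z+\varphi h$ with $h\in z\ker\pa_\th$.
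\end{prop}

\begin{proof}
{\bf Step 1.} For a smooth point $q$ of a minimal curve, $H^1(\OO(q))$ is dual to $H^0(\OO(-q))=0$. Hence $\pi_*\OO_X(P)$ is locally free of rank $1|1$ and commutes with base change. Locally on $S$ it has a basis $1,\psi$. On each fiber, $\psi$ is regular at $p$ and trivializes $L$. By (D1) and Nakayama's lemma, $\psi$ is an odd coordinate on $X-P$.

In any adapted coordinates, expand $\psi=\alpha(z)+\th a(z)$, where
$$\alpha=\varphi z^{-1}+\alpha_0+\alpha_1z+\ldots,\qquad a=\epsilon z^{-1}+a_0+\ldots.$$
Here $a_0$ is invertible. We have
$$\de(\psi)\psi=\Om[d\th]\cdot\bigl(a\alpha+\th(a^2+v(\alpha)\alpha)\bigr),\qquad \Om=(1+O(z^2))dz.$$
The residue of this section is $2\epsilon a_0-2\varphi\alpha_1$. By (D3), we get
\begin{equation}\label{res-eq}
\epsilon a_0=\varphi\alpha_1 .
\end{equation}

\noindent
{\bf Step 2.} By \eqref{res-eq}, the polar part of $\psi$ is divisible by $\varphi$. So near $p$ we have $\psi=\th_1+\varphi g$, where $\th_1$ is an odd coordinate and $g$ is an even section of $\OO(P)$. Subtracting a constant from $\psi$, we can assume $\th_1|_p=0$. Complete $\th_1$ to adapted coordinates $(z_1,\th_1)$, and write
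$$g=(c+\th_1\gamma)/z_1+g_1,$$
with $c,\gamma$ constant and $g_1$ regular. Subtracting another constant, we can assume $g_1|_p=0$.

Set $\th=\th_1+\varphi g_1$. We can complete $\th$ to adapted coordinates $(z,\th)$ with $z\equiv z_1\bmod\varphi$, by normalizing the parameter $z_1-\th\pa_\th z_1$. Since $\varphi^2=0$, we get
$$\psi=\th+\varphi(c+\th\gamma)/z .$$
In these coordinates $\alpha_1=0$, so \eqref{res-eq} gives $\varphi\gamma=0$. Thus $\psi$ has the form \eqref{psi-eq}. For an even unit $a$ of $R$, the substitution
\begin{equation}\label{scale-eq}
(\psi,\th,z,\varphi)\mapsto(a\psi,a\th,a^2z,a^3\varphi)
\end{equation}
preserves this form, so we can match the framing.

\noindent
{\bf Step 3.} Let $\psi'=\th'+\varphi'/z'$ be another solution. Then $\psi'=a\psi+\beta$, with $a\in R_0^*$ and $\beta\in R_1$. Also $z'=ez$ for a unit $e$, since both functions define $P$. Evaluating $z'\psi'$ at $p$, we get $\varphi'=a\,e|_p\,\varphi$.

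Modulo $\varphi$ we therefore have $\th'\equiv a\th+\beta$. Comparing the values and the framings at $p$ gives $\beta\equiv0$ and $a\equiv1$. So $\th'\equiv\th$, and $z'$, $z$ are normalized parameters on the same even curve over $R/(\varphi)$. It follows that $\varphi'=\varphi=a\varphi$, and that $\varphi/z'=\varphi/z+\varphi h$ with $h\in z\ker\pa_\th$.

The equation $\psi'=a\psi+\beta$ now reads $\th'+\varphi h=a\th+\beta$. Both $h$ and $\de h$ vanish at $p$, so $\beta=0$ and $a=1$. This proves uniqueness, and the local solutions glue.
\end{proof}

\begin{theorem}\label{class-thm}
(i) The construction $(C,q,\Om,\varphi)\mapsto X(C,q,\Om,\varphi)$ is an equivalence between $\EE\times\A^{0|1}$ and the stack of framed minimal odd supercurves with one NS puncture. Multiplying the framing by $a$ replaces $(\Om,\varphi,\psi)$ by $(a^2\Om,a^3\varphi,a\psi)$.

\noindent
(ii) Let $\MM_n$ be the stack of minimal curves with $n$ distinct smooth marked points, and let $\lambda$ be its Hodge bundle. Let $\MM_n^{1/2}\to\MM_n$ be the gerbe of square roots $\LL$ of $\lambda$. The stack of minimal odd supercurves with $n$ disjoint NS punctures is canonically isomorphic to the total space of the purely odd vector bundle
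$$\Pi\bigl(\LL^{-3}\oplus(\LL^{-1})^{\oplus(n-1)}\bigr)\ \text{ over }\ \MM_n^{1/2}.$$
\end{theorem}

\begin{proof}
(i) We construct the inverse. Given a framed $(X,p)$, take $\psi,\varphi,z,\th$ as in Proposition \ref{psi-prop}, and set $\tau=1+\varphi z^{-1}Q_\th$. Define a supercurve $X_0$ by keeping $\OO_X$ away from $p$ and replacing it by $\tau(\OO_X)$ near $p$. It has the puncture given by the ideal $\tau(z,\th)$. The operator $\varphi Q_\th$ depends only on $\th$ modulo $\varphi$. So the last assertion of Proposition \ref{psi-prop} shows that $X_0$ and its puncture do not depend on $(z,\th)$.

Since $\tau\th=\psi$, the function $\psi$ is an odd coordinate on all of $X_0$. By Lemma \ref{coord-lem}, $X_0=C\times\A^{0|1}$ for a canonical pair $(C,\Om)$. The even curve $C$ is proper, and its fibers are the curves underlying those of $X$. As $\tau$ is superconformal, $\tau z$ lies in $\OO_C$ and is a normalized parameter at a section $q$.

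We have $\varphi Q_\psi=\varphi Q_\th$ and $\varphi/\tau z=\varphi/z$. So the automorphism $\sigma$ of Section \ref{stand-sec} equals $\tau^{-1}$, and $X(C,q,\Om,\varphi)=X$ with the given puncture and framing. Conversely, on $X(C,q,\Om,\varphi)$ the pair $(\psi,\varphi)$ of Section \ref{stand-sec} satisfies \eqref{psi-eq}, so our construction returns $(C,q,\Om,\varphi)$. Both constructions are functorial and commute with base change. The rescaling rule follows from \eqref{scale-eq}.

\noindent
(ii) Choose a framing at $p_1$ and apply (i). The other punctures are sections of $X-P_1=(C-q)\times\A^{0|1}$. So they amount to marked points $q_2,\ldots,q_n$ on $C$, together with the odd functions $\psi(p_2),\ldots,\psi(p_n)$. Now take the quotient by $\G_m$. The framing trivializes $\LL=\Pi p_1^*\om_{X/S}$, and $\Om$ trivializes $\lambda$. The rescaling rule gives $\LL^2\simeq\lambda$, and makes $\varphi$ and $\psi(p_i)$ odd sections of $\LL^{-3}$ and $\LL^{-1}$, respectively.
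\end{proof}

\begin{remark}\label{char2-rem}
It is necessary to invert $2$. Let $E$ be an elliptic curve in characteristic $2$, and let $L$ be a nontrivial deformation of $\OO_E$ over the dual numbers. Then $L^2\simeq\om_E$, so $L$ is a family of spin structures with trivial closed fiber. Over an even base, however, the construction of Section \ref{stand-sec} gives only the trivial bundle.
\end{remark}

\subsection{A Weierstrass model and a split compactification}

We say that a function of a framed supercurve has {\it weight} $m$ if it defines a section of $\LL^m$. We write $\P(a_1,\ldots,a_r\,|\,b_1,\ldots,b_s)$ for the quotient stack of $(\A^r-0)\times\A^{0|s}$ by $\G_m$ with the indicated weights.

For $f=4x^3+b_2x^2+2b_4x+b_6$, let $C_f$ be the projective cubic $y^2=f(x)$, with $q$ at infinity and $\Om=dx/y$. Set $X_{f,\varphi}=X(C_f,q,\Om,\varphi)$. The parameter $z=-2x/y$ is normalized. So $X_{f,\varphi}$ is glued from two charts. The first is
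$$y^2=f(x),\qquad D=\pa_\psi+\psi\bigl(y\pa_x+\tfrac12f'(x)\pa_y\bigr).$$
The second is a copy of $(C_f-\{x=0\})\times\A^{0|1}$, whose functions $x,y,\psi$ are identified on the overlap with
$$x-\varphi\psi\,\frac{y^2}{2x},\qquad y-\varphi\psi\,\frac{yf'(x)}{4x},\qquad \psi+\varphi\,\frac{y}{2x}.$$

\begin{cor}\label{W-cor}
Every odd supercurve with one NS puncture and irreducible geometric fibers is isomorphic to some $X_{f,\varphi}$, Zariski locally on the base. The stack of such supercurves is $[\A^{3|1}/\G_a\rtimes\G_m]$, where $\G_a$ acts by $f(x)\mapsto f(x+r)$ and $(b_2,b_4,b_6\,|\,\varphi)$ have weights $(4,8,12\,|-3)$. The open substack on which $f$ has no triple root is $\ov{\SS}^{odd}_{1,1}$. Over $\Z[1/6]$ it is $\P(8,12\,|-3)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{class-thm} and the classical Weierstrass form: a triple $(C,q,\Om)$ with irreducible fibers is locally given by $y^2=f(x)$, $\Om=dx/y$, with $x$ unique up to adding a constant. The fibers are stable exactly when $f$ has no triple root. If $3$ is invertible, there is a unique choice of $x$ with $b_2=0$.
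\end{proof}

\begin{remark}
Let $x_1,y_1,\psi,\varphi$ stand for the functions $x,y,\psi,\widetilde\varphi$ of \cite[Sec.\ 2.4]{P}. Put $g_2=E_4/12$ and $g_3=-E_6/216$. The affine equation found there is
$$y_1^2-4x_1^3+g_2x_1+g_3+\psi\varphi\,(6g_3x_1+g_2^2/3)=0 .$$
The substitution $x=x_1+\varphi\psi(2x_1^2-g_2/3)$, $y=y_1+3\varphi\psi x_1y_1$ turns it into $y^2=4x^3-g_2x-g_3$, with $Dx=\psi y$. The expansion of $\psi$ at the puncture has the form \eqref{psi-eq}. So the family of \cite{P} is the pull-back of $X_{f,\varphi}$ along $(E_4/12,-E_6/216\,|\,\widetilde\varphi)$.
\end{remark}

Recall that Smyth's stack $\ov{\MM}_{1,n}(n-1)$ is a proper irreducible Deligne-Mumford stack over $\Z[1/6]$ containing $\MM_{1,n}$ \cite{Smyth}. It classifies certain log canonically polarized Gorenstein curves whose core carries at least $n$ points that are marked or are attaching points of trees. Each tree would carry at least two marked points, so these curves are minimal.

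\begin{cor}\label{split-cor}
Over $\Z[1/6]$, odd supercurves with $n$ NS punctures whose underlying pointed curves lie in $\ov{\MM}_{1,n}(n-1)$ form a proper Deligne-Mumford superstack. It contains $\SS^{odd}_{1,n}$ as a dense open substack and is canonically split. For $n=2,3,4,5$ it is, respectively,
\begin{gather*}
\P(4,6,8\,|-3,-1),\qquad \P(2,4,4,6\,|-3,-1,-1),\\
\P(2,2,2,4,4\,|-3,-1,-1,-1),\qquad \P(2,2,2,2,2,2\,|-3,-1,-1,-1,-1).
\end{gather*}
\end{cor}

\begin{proof}
Restrict Theorem \ref{class-thm}(ii) to $\ov{\MM}_{1,n}(n-1)\subset\MM_n$. For $n=2,3,4,5$, Lekili and Polishchuk \cite[Theorem A, Sec.\ 1.1, 1.2]{LP} identify this stack with $\P(2,3,4)$, $\P(1,2,2,3)$, $\P(1,1,1,2,2)$ and $\P^5$, with $\lambda=\OO(1)$. Passing to square roots of $\lambda$ doubles the weights.
\end{proof}

\section{Rational tails and stable supercurves}

\subsection{Inserting a leaf}\label{leaf-sec}

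Let $X\to S$ be a supercurve with an NS puncture $p$, and let $t$ be an even section of a line bundle $N$ of rank $1|0$ on $S$. We construct a supercurve $X(p,t)\to X$, isomorphic to $X$ away from $P$.

Let $F_1$ and $F_2$ be the ideals of $p$ and of $P$. Set $F_{2j}=F_2^j$ and $F_{2j+1}=F_1F_2^j$ for $j\geq 0$, and $F_m=\OO_X$ for $m\le0$. In superconformal coordinates $(z,\th)$ centered at $p$, we have
$$\bigoplus_{m\in\Z}F_m\,\rho^{-m}=\OO_X[\rho,w,\eta]/(z-\rho^2w,\ \th-\rho\eta),$$
where $\rho,w,\eta$ have degrees $-1,2,1$. Adjoin an $N$-valued variable $T$ of degree $1$, with $\rho T=t$. Remove the locus $w=T=0$ and take the geometric quotient by $\G_m$. The result $X(p,t)$ does not depend on coordinates. When $N$ is trivialized, it has two charts near $P$, given by $T\neq0$ and $w\neq0$:
\begin{align}
&X^\circ=\Spec\OO_X[w,\eta]/(z-t^2w,\ \th-t\eta),\label{chart1-eq}\\
&\Spec\OO_X[u,\kappa]/(zu-t^2,\ z\kappa-t\th,\ u\th-t\kappa,\ \th\kappa).\label{chart2-eq}
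\end{align}
They are glued by $w=1/u$, $\eta=\kappa/u$. To obtain the second chart, set $w=1$ and take $\mu_2$-invariants; then $u=T^2$ and $\kappa=T\eta$.

\'Etale locally, both charts are pulled back from the case $X=\A^{1|1}$ over $\Z[1/2][t]$. In that case the second ring is free over the base, with basis $1,z^{j+1},u^{j+1},z^j\th,u^j\kappa$ for $j\ge0$. So $X(p,t)$ is flat over $S$. Where $t\neq0$ it equals $X$. Where $t=0$, its fiber is that of $X$ with a leaf $\P^{1|1}$ attached at $p$.

We give $X^\circ$ the superconformal structure in which $(w,\eta)$ are superconformal coordinates. It agrees with that of $X$ where $t$ is invertible. It is independent of coordinates, as one sees by treating $t$ as a free variable. In the universal case the dualizing sheaf has depth $\ge2$ along the node, so $\de$ extends across the node. The condition on the odd parts holds on the fibers, because $L$ is the direct sum of the spin structures of the two pieces. Thus $X(p,t)$ is a supercurve. We call the section $w=\eta=0$ its {\it origin}.

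\subsection{Contracting a leaf}

\begin{prop}\label{contr-prop}
Let $X'\to S$ be a proper supercurve, $\Gamma$ a leaf in a geometric fiber $X'_s$, and $p'$ an NS puncture passing through $\Gamma$. Then the following holds over an \'etale neighborhood of $s$.

\noindent
(i) There is a proper supercurve $X$ and a morphism $c:X'\to X$ with $Rc_*\OO_{X'}=\OO_X$ and $\de_X=c_*\de_{X'}$, which on $X'_s$ contracts only $\Gamma$. The section $p=c\circ p'$ lies in the smooth locus.

\noindent
(ii) There is a pair $(N,t)$ and an isomorphism of supercurves $X'\simeq X(p,t)$ over $X$ that takes $p'$ to the origin. These data are unique up to a unique isomorphism.
\end{prop}

\begin{proof}
{\bf Step 1.} Choose a relative effective divisor $E$ in the smooth locus, disjoint from $\Gamma$ and sufficiently positive on the other components of $X'_s$. The structure sheaf of the leaf, $\OO\oplus\OO(-1)$, has no $H^1$. So after shrinking $S$, the sheaf $\OO(E)$ is generated by even sections and $H^1(X',\OO(mE))=0$ for all $m\ge1$. Let $c:X'\to X$ be the Stein factorization of the resulting map to a projective space.

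The map $c$ is an isomorphism near $E$. The complement of $c(E)$ is the spectrum of $\varinjlim H^0(X',\OO(mE))$, which is flat over $R$ and commutes with base change. Also $R^1c_*\OO_{X'}=0$. The fiber $X_s$ is obtained from $X'_s$ by deleting the leaf, so $X$ is smooth near $c(\Gamma)$. After shrinking $S$, the map $c$ is an isomorphism over the complement of a closed subset of the smooth locus that is finite over $S$.

By (D2), $c_*\om_{X'/S}=\om_{X/S}$, and we set $\de_X=c_*\de_{X'}$. On $X_s$ this is the structure derivation of the curve with the leaf deleted. Hence near $c(\Gamma)$ it defines a non-integrable distribution of rank $0|1$. The derivation attached to this distribution agrees with $\de_X$ wherever $c$ is an isomorphism, and so everywhere by (D1). This proves (i).

\noindent
{\bf Step 2.} Let $V$ be an affine \'etale neighborhood of $P$ with superconformal coordinates $(z,\th)$ centered at $p$, such that $z=0$ defines $P$. Put $W=V\times_XX'$. Let $(w_0,\eta_0)$ be formal superconformal coordinates centered at $p'$, and let $P'$ be the divisor of $p'$.

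The functions $z$ and $\th$ vanish at $p'$, and $\de z=\de(\th)\th$ on $W$. Therefore
$$z\in(w_0),\qquad \th\equiv t\eta_0 \bmod (w_0)$$
for some $t\in R_0$, which vanishes at $s$. We will use the following three facts.
\begin{itemize}
\item[(a)] Every polar part along $P'$ is realized by a function on $W-P'$, since $R^1c_*\OO=0$.
\item[(b)] A regular function on $W$, or a regular section of $\om$ on $W$, comes from $V$. It is zero if it vanishes where $z\neq0$.
\item[(c)] A section of $\om$ on $W-P'$ gives a section of $\om$ on $V-P$, and the residues at $p'$ and at $p$ are equal. Indeed, the two polar parts have the same class in $H^1(X',\om)=H^1(X,\om)$, so (D2) and (D3) apply.
\end{itemize}

\noindent
{\bf Step 3.} Choose an odd function $\kappa$ on $W-P'$ with polar part $\eta_0/w_0$. Then $z\kappa$ is regular on $W$ and vanishes at $p'$. Subtracting a function on $V$ from $\kappa$, we can assume that $z\kappa=b\th$ with $b\in R_0$. The section $\de(\th)\kappa$ has residue $t$ at $p'$ and residue $b$ at $p$. By (c),
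$$z\kappa=t\th .$$

Write $\kappa\equiv\eta_0/w_0+\kappa_0+a_0\eta_0 \bmod (w_0)$, with constants $\kappa_0$, $a_0$. The polar part of $\de(\kappa)\kappa$ at $p'$ is
$$[dw_0|d\eta_0]\Bigl(\frac{\eta_0}{w_0^2}+\frac{\kappa_0+2a_0\eta_0}{w_0}\Bigr).$$
Where $z\ne0$, we have $\de(\kappa)\kappa=-\de(t^2/z)$, which has no residue at $p$. So $a_0=0$ by (c).

Choose an even function $u$ on $W-P'$ with polar part $(1+\kappa_0\eta_0)/w_0$. Then $\de u+\de(\kappa)\kappa$ is regular on $W$. This means that $\de(u-t^2/z)$ extends to a regular section on $V$. The function $u-t^2/z$ on $V-P$ has at most a simple pole, and $D((a+\th\gamma)/z)=\gamma/z-a\th/z^2$ for constants $a$, $\gamma$. So this function is regular. Subtracting it from $u$ and using (b), we get
\begin{equation}\label{u-eq}
zu=t^2,\qquad \de u=-\de(\kappa)\kappa .
\end{equation}
Finally, $\th\kappa$ and $u\th-t\kappa$ are regular at $p'$ and vanish where $z\neq0$. By (b), they are zero.

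\noindent
{\bf Step 4.} We have shown that $(u,\kappa)$ satisfy the relations of \eqref{chart2-eq}. Near $P'$, the functions $w=1/u$ and $\eta=\kappa/u$ are regular, vanish at $p'$, and satisfy the relations of \eqref{chart1-eq}. So we get a morphism $X'\to X(p,t)$ over $X$ that takes $p'$ to the origin.

On the fiber over $s$, the functions $u$ and $\kappa$ are coordinates on $\Gamma-p'$ and vanish on the rest of $W_s$. So the morphism is an isomorphism on this fiber. By flatness and properness, it is an isomorphism after shrinking $S$. The second equation in \eqref{u-eq} is equivalent to $\de w=\de(\eta)\eta$, so the isomorphism is superconformal.

For uniqueness, note that any isomorphism as in (ii) identifies $N$ with $\sHom(p^*\om_{X/S},p'^*\om_{X'/S})$, the trivialization in \eqref{chart1-eq} corresponding to $\de\th\mapsto\de\eta$. It identifies $t$ with the natural map between these line bundles. Once $N$ is trivialized, the polar part of $\kappa=\eta/w$ is determined, and then $\kappa$ is determined by $z\kappa=t\th$ and (b). Two solutions $u$ of \eqref{u-eq} with simple poles differ by a function killed by $\de$. That function has no pole, so it is zero by (b).
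\end{proof}

\subsection{The moduli stack}

For $1\le k\le n$, let $\SS_n^{(k)}$ be the stack of odd supercurves with $n$ NS punctures, not necessarily disjoint, such that on every geometric fiber
\begin{itemize}
\item at most $k$ of the punctures coincide;
\item the $\mathbb Q$-line bundle $\om_{C_s}(\frac1k\sum p_i)$ is ample.
\end{itemize}
These are open conditions. The stack $\ov{\SS}^{odd}_{1,n}$ is the open substack of $\SS_n^{(1)}$ on which the curves are nodal.

Let $k\ge2$. For a subset $I\subset\{1,\ldots,n\}$ with $|I|=k$, put $p=p_{i_0}$, where $i_0=\min I$. Let $\Delta_I\subset\SS_n^{(k)}$ be the locus on which the punctures $p_i$, $i\in I$, coincide. We define $\Bl_I\to\SS_n^{(k)}$ to be the stack classifying pairs $(N,t)$ together with lifts of the $p_i$, $i\in I$, to $X^\circ\subset X(p,t)$. We require that $p$ lift to the origin, and that in no fiber do all the lifts coincide.

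Away from $\Delta_I$ the section $t$ has to be invertible, so there $\Bl_I\to\SS_n^{(k)}$ is an isomorphism. Near $\Delta_I$, choose superconformal coordinates centered at $p$. Since the punctures can be moved freely, the functions $z_i=z(p_i)$, $\th_i=\th(p_i)$, for $i\in I-\{i_0\}$, are relative coordinates over the stack of the remaining data. They define $\Delta_I$. By \eqref{chart1-eq}, $\Bl_I$ is the pull-back of
\begin{equation}\label{Bl-eq}
\bigl[\bigl(\A^1_t\times(\A^{k-1}_w-0)\times\A^{0|k-1}_\eta\bigr)/\G_m\bigr]\to\A^{k-1|k-1},\qquad z_i=t^2w_i,\quad \th_i=t\eta_i .
\end{equation}
Thus $\Bl_I$ is the stacky weighted blow-up of $\Delta_I$, with weight $2$ on the $z_i$ and weight $1$ on the $\th_i$.

\begin{theorem}\label{tower-thm}
Let $n\ge1$.

\noindent
(i) Let $\mathcal X\to[(\EE\times\A^{0|1})/\G_m]$ be the family of Section \ref{stand-sec}. Then $\SS_n^{(n)}$ is the open substack of the $(n-1)$-st fiber power of the smooth locus of $\mathcal X$ on which every component of the curve contains one of the $n$ punctures.

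\noindent
(ii) For $2\le k\le n$, the stack $\SS_n^{(k-1)}$ is the fiber product over $\SS_n^{(k)}$ of the weighted blow-ups $\Bl_I$, $|I|=k$. Its universal curve is obtained from that of $\SS_n^{(k)}$ by applying the construction $X\mapsto X(p_{i_0},t_I)$ for all $I$.

\noindent
(iii) The stack $\ov{\SS}^{odd}_{1,n}$ is the preimage in this tower of the nodal locus in $\SS_n^{(n)}$. It is a smooth proper Deligne-Mumford superstack of relative dimension $n|n$ over $\Z[1/2]$.
\end{theorem}

\begin{proof}
(i) The degree of $\om(\frac1n\sum p_i)$ on a leaf is at most $0$. So the curves in $\SS_n^{(n)}$ are minimal, and ampleness means that every component is marked. It remains to apply Theorem \ref{class-thm}(i) to $(X,p_1)$.

\noindent
(ii) Start with an $S$-point of the fiber product, and let $s\in S$. The sets $I$ with $t_I(s)=0$ are pairwise disjoint and give distinct points of $X_s$, because at most $k$ punctures coincide. The other sections $t_I$ are invertible near $s$. So we can insert all the leaves at once, and every puncture has a well defined lift to the resulting curve $X'$.

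On $X'_s$ at most $k-1$ punctures coincide. The degree of $\om(\frac1k\sum p_i)$ is zero on the new leaves and is unchanged on the old components. Hence $X'\in\SS_n^{(k-1)}(S)$, and the new leaves are exactly the leaves with $k$ punctures.

Conversely, let $X'\in\SS_n^{(k-1)}(S)$ and $s\in S$. Every leaf of $X'_s$ has at least $k$ punctures. The degree of $\om(\frac1k\sum p_i)$ is zero on the leaves with exactly $k$ punctures. It is positive on the other leaves, and also on the remaining components, where $\deg\om\ge0$. Contract the leaves with exactly $k$ punctures by Proposition \ref{contr-prop}, taking $p'=p_{i_0}$ for the leaf with the set of punctures $I$. This gives $c:X'\to X$ near $s$. The fibers of $X$ have the same cores, with the same spin structures, as those of $X'$. The two conditions defining $\SS_n^{(k)}$ hold at $s$, and hence near $s$.

By Proposition \ref{contr-prop}(ii), near $s$ the curve $X'$ comes from a point of $\Bl_I$ for each contracted leaf. For all other $I$ the point $s$ lies outside $\Delta_I$. So $X'$ is obtained by the previous construction.

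In particular, in every fiber near $s$ the map $c$ contracts exactly the leaves with $k$ punctures. Together with the equality $\OO_X=c_*\OO_{X'}$, this determines $X$ functorially in $X'$. The blow-up data are then unique up to a unique isomorphism, by Proposition \ref{contr-prop}(ii). So the local constructions descend and give the inverse functor.

\noindent
(iii) Inserting leaves does not change the core, which gives the first assertion. The nodal locus in $\EE$ is smooth. So by (i) the nodal locus $\mathcal N\subset\SS_n^{(n)}$ is smooth of relative dimension $n|n$. It is representable over the ordinary stack $[\EE/\G_m]$, so it has no odd automorphisms. Its bosonic truncation is the gerbe of square roots of $\lambda$ over Hassett's stack $\ov{\MM}_{1,(1/n,\ldots,1/n)}$, which is a proper Deligne-Mumford stack over $\Z$ \cite[Theorem 2.1]{Hassett}. Hence $\mathcal N$ is a proper Deligne-Mumford superstack.

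The source of \eqref{Bl-eq} is smooth, with stabilizers contained in $\mu_2$. The map \eqref{Bl-eq} is proper, since its bosonic truncation is the square root stack of the usual blow-up along the exceptional divisor. Two centers $\Delta_I$, $\Delta_J$ in $\SS_n^{(k)}$ with $I\neq J$ can meet only when $I\cap J=\emptyset$, and then they are defined by independent sets of coordinates. So each step of the tower preserves smoothness, dimension, properness and the Deligne-Mumford property.
\end{proof}

\section{Cohomology and the Gauss-Manin connection}

Let $S=\Spec R$ be smooth over a field of characteristic $0$, and let $X=X(C,q,\Om,\varphi)$ be a smooth supercurve over $S$. By Theorem \ref{class-thm}, this covers all smooth odd families of genus $1$ with a framed puncture. Write $C$ in the form $y^2=f(x)$, with $\Om=dx/y$, and set $B=\OO(C-q)$.

The module $\HH^1_{C/S}=\Om B/dB$ has the basis $[\Om],[x\Om]$. With its connection, it is the pull-back of the classical Gauss-Manin bundle on the locus of smooth curves in $\EE$. For $X$, Polishchuk proves in \cite[Propositions 3.2, 3.3]{P} that
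$$\HH^1_{X/S}=\om_{X/S}(X-P)/\de\,\OO(X-P),$$
and that the connection is computed as follows. One lifts a section of $\om_{X/S}$ to the unique relatively closed relative $1$-form, lifts that to an absolute $1$-form, takes the differential, and applies $\de$ to its component in $\Om^1_{X/S}\otimes\Om^1_S$.

\begin{theorem}\label{GM-thm}
(i) The map $[\Om b]\mapsto[\de(\psi)\psi b]$ is a horizontal isomorphism $\HH^1_{C/S}\to\HH^1_{X/S}$.

\noindent
(ii) The section $\mathbf s=\de(\psi)(1-\varphi\psi x)$ trivializes $\om_{X/S}$. The global sections of $\om_{X/S}$ are the elements $\mathbf s\cdot(a+\psi\beta)$ with $a,\beta\in R$ and $\varphi\beta=0$. The class of such a section in $\HH^1_{X/S}\simeq\HH^1_{C/S}$ is
$$[\Om]\,\beta+[x\Om]\,\varphi a .$$
\end{theorem}

\begin{proof}
(i) We have $\OO(X-P)=B\oplus\psi B$ and $\de(b_0+\psi b_1)=\de(\psi)(b_1+\psi v(b_0))$. So the map is an isomorphism. The pull-back of $\Om b$ under the projection $X-P\to C-q$ is relatively closed, and $\de$ sends it to $\de(\psi)\psi b$. Its absolute lift can also be pulled back from $C-q$. The recipe above then reduces to the classical one for $C/S$.

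\noindent
(ii) Near $p$, the odd coordinate $\th=\psi-\varphi/z$ satisfies $\de\th=\de(\psi)(1+\varphi\psi\,v(z^{-1}))$. Both $x$ and $-v(z^{-1})$ are of the form $z^{-2}+O(1)$. So $\mathbf s$ differs from $\de\th$ by a unit, and it is clearly a generator on $X-P$.

We have $H^0(X,\OO(P))=R\oplus\psi R$, and $a+\psi\beta$ is regular exactly when $\varphi\beta=0$. Finally,
$$\mathbf s\cdot(a+\psi\beta)=\de(\psi a)+\de(\psi)\psi\,(\beta+x\varphi a),$$
which gives the formula for the class.
\end{proof}

\end{document}
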